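\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\ind}{\mathbf{1}}

\title{The Exchange Distance between Unions of Arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two arc sets $S$ and $T$ in a digraph, each a union of $k$ arc-disjoint arborescences, and let $p=|S\setminus T|$. Kobayashi, Mahara, and Schwarcz proved that $S$ can be turned into $T$ through such unions by at most $kp$ single-arc exchanges. They asked how many exchanges are really needed, and whether a shortest sequence can be computed efficiently. We answer both questions. A sequence of length at most $2p-\lceil p/k\rceil$ can be found in polynomial time, and this bound is attained for all $k$ and $p$. Finding a shortest sequence is NP-hard for every fixed $k\ge2$. For a common root, we also show that $|S|$ exchanges always suffice. Both upper bounds extend to matroid-based packings of arborescences, to directed hypergraphs, and to rooted vertex-connectivity.
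\end{abstract}

\section{Introduction}

\subsection{Exchange Distance of Common Bases}

Two bases $B$ and $B'$ of a matroid are joined by a sequence of $|B\setminus B'|$ single-element exchanges. For common bases of two matroids, such a sequence may have to be longer, or may not exist at all. The two perfect matchings of a $4$-cycle illustrate the latter case. For a pair of matroids, one therefore asks whether the common bases are connected by exchanges and, if so, how long the detours can be.

Unions of arborescences are a classical family of common bases. Let $D=(V,A)$ be a digraph with a root $r\in V$. An \emph{$r$-arborescence} is the arc set of a spanning tree directed away from $r$. We write $\F_{k,r}$ for the family of unions of $k$ arc-disjoint $r$-arborescences, and $\F_k$ for the family of unions of $k$ arc-disjoint arborescences with arbitrary roots. A \emph{reconfiguration sequence} of \emph{length} $\ell$ from $S$ to $T$ in a family $\F$ is a sequence $S=T_0,T_1,\dots,T_\ell=T$ of members of $\F$, each obtained from its predecessor by removing one arc and adding another. Its length is at least $p=|S\setminus T|$.

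For $k=1$, length $p$ is always achievable~\cite{BP,Ito}. Kobayashi, Mahara, and Schwarcz~\cite{KMS} proved that $\F_{k,r}$ and $\F_k$ are connected for every $k$. Their algorithm produces a sequence of length at most
\begin{equation}\label{eq:old}
\sum_{i=1}^{p}\min\{i,k\},
\end{equation}
which is of order $p\cdot\min\{p,k\}$. They also gave instances that need $\frac32p$ exchanges. They left open the gap between these two bounds, as well as the complexity of finding a shortest sequence~\cite[Section~9]{KMS}. We know of no subsequent progress on either question.

\subsection{Our Results}

We determine the worst-case length exactly. For integers $k\ge1$ and $p\ge0$, let
\[
\varphi_k(p)=2p-\lceil p/k\rceil .
\]

\begin{theorem}\label{thm:main}
Let $D=(V,A)$ be a digraph with a root $r$, let $S,T\in\F_{k,r}$, and let $p=|S\setminus T|$. There is a reconfiguration sequence from $S$ to $T$ in $\F_{k,r}$ of length at most
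\[
\min\{\varphi_k(p),\ k(|V|-1)\}.
\]
It uses only arcs of $S\cup T$ and can be found in polynomial time.
\end{theorem}

Thus fewer than two exchanges per differing arc suffice, however large $k$ is. For $p=k$, the bound drops from $k(k+1)/2$ in~\eqref{eq:old} to $2k-1$. The second term equals $|S|$, so the diameter of the exchange graph is at most the size of a common basis. This term is exact when $S\cap T=\emptyset$. The first term cannot be lowered for any value of the parameters.

\begin{theorem}\label{thm:lower}
For all positive integers $k$ and $p$, there are a digraph with a root $r$ and sets $S,T\in\F_{k,r}=\F_k$ with $|S\setminus T|=p$ such that every reconfiguration sequence from $S$ to $T$ has length at least $\varphi_k(p)$.
\end{theorem}

The same function is the answer when the roots are free.

\begin{theorem}\label{thm:roots}
For any $S,T\in\F_k$, a reconfiguration sequence from $S$ to $T$ in $\F_k$ of length at most $\varphi_k(|S\setminus T|)$ can be found in polynomial time.
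\end{theorem}

We prove Theorem~\ref{thm:main} in a more general form, at no extra cost. A \emph{directed hypergraph} $D=(V,A)$ has arcs consisting of one head and a nonempty set of other vertices, called tails. A vertex set $X$ \emph{contains} an arc if it includes the head and all the tails. The arc \emph{enters} $X$ if its head lies in $X$ and some tail does not. For $F\subseteq A$, let $\delta^-_F(X)$ be the number of arcs of $F$ entering $X$.

Fix a root $r$ and a set $U\subseteq V\setminus\{r\}$ of \emph{terminals} that includes the heads of all arcs. A \emph{cut} is a set $X\subseteq V\setminus\{r\}$ with $X\cap U\ne\emptyset$. Two cuts \emph{meet} if they share a terminal. An integer-valued function $h$ on the cuts is a \emph{demand function} if
\begin{enumerate}[label=(H\arabic*)]
\item $h(X)+h(Y)\le h(X\cap Y)+h(X\cup Y)$ for any cuts $X$ and $Y$ that meet, and
\item $h(X)\le h(v)$ for any cut $X$ and any $v\in X\cap U$.
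\end{enumerate}
Here and below we write $v$ for $\{v\}$. Let $\F(h)$ be the family of all $S\subseteq A$ such that $\delta^-_S(v)=h(v)$ for every terminal $v$ and $\delta^-_S(X)\ge h(X)$ for every cut $X$.

\begin{theorem}\label{thm:general}
Let $k$ be a positive integer and let $h$ be a demand function with $h(v)\le k$ for all $v\in U$. Any $S,T\in\F(h)$ are joined by a reconfiguration sequence in $\F(h)$ of length at most $\min\{\varphi_k(|S\setminus T|),|S|\}$ that uses only arcs of $S\cup T$. Given an evaluation oracle for $h$, it can be found in polynomial time.
\end{theorem}

Theorem~\ref{thm:main} is the case of a digraph with $U=V\setminus\{r\}$ and $h\equiv k$. Further cases appear in Corollary~\ref{cor:ext}. For matroid-based packings, directed hypergraphs, and rooted vertex-connectivity, even the existence of a reconfiguration sequence appears to be new.

Our last result answers the algorithmic question.

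\begin{theorem}\label{thm:hard}
For every fixed $k\ge2$, it is NP-complete to decide whether two given sets $S,T\in\F_{k,r}$ are joined by a reconfiguration sequence of length $|S\setminus T|$.
\end{theorem}

Hence finding a shortest sequence is NP-hard, while Theorem~\ref{thm:main} approximates it within a factor of $2-1/k$.

\subsection{Related Work}

The theory of arborescence packings starts with Edmonds~\cite{Edmonds}. His theorem was extended to directed hypergraphs by Frank, Kir\'aly, and Kir\'aly~\cite{FKK}, and to roots constrained by a matroid by Durand de Gevigney, Nguyen, and Szigeti~\cite{DNS}. Treating rooted arc- and vertex-connectivity together through supermodular demands is an idea of Frank~\cite{Frank}, and our definition of $\F(h)$ is modeled on his framework.

The closest earlier work is~\cite{KMS}. We take from it the minimal tight sets, the auxiliary digraph, and the choice of an arc of $S\cap T$ to be removed temporarily. Our bound $|S|$ rests on \emph{flames}, which go back to Lov\'asz~\cite{Lovasz}. Jo\'o~\cite{Joo} showed that flames can be grown one arc at a time, and Lemma~\ref{lem:flame} adapts his argument.

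Our hardness proof draws on reductions for updating routes in networks, due to Ludwig, Dudycz, Rost, and Schmid~\cite{LDRS} and to Amiri, Dudycz, Schmid, and Wiederrecht~\cite{ADSW}. From that line of work comes the idea of encoding a truth assignment by the parts of an old route that are vacated first. The model there differs from ours, so we give a complete reduction.

\subsection{Overview}

The algorithm of~\cite{KMS} shortens a dicycle of the auxiliary digraph step by step. It may spend $k$ exchanges to reduce $|S\setminus T|$ by one, and then it starts afresh. We argue by divide and conquer instead. If a feasible set lies strictly between $S$ and $T$, we split the instance there. If the auxiliary digraph offers no such set, then it is a single dicycle and $p\le k$. The key point is that in this case \emph{one} extra exchange makes the instance split into two nonempty parts whose sizes add up to $p$. Each extra exchange thus pays for one split, and an instance of size $p$ can be split at most $p-1$ times.

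Section~\ref{sec:prelim} collects the facts on tight cuts that we need. Sections~\ref{sec:upper} and~\ref{sec:rank} prove the two bounds of Theorem~\ref{thm:general}, and Section~\ref{sec:ext} derives Theorem~\ref{thm:roots} and the other extensions. Sections~\ref{sec:lower} and~\ref{sec:hard} prove Theorems~\ref{thm:lower} and~\ref{thm:hard} using a common construction. Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Parallel arcs are allowed. We put $[p]=\{1,\dots,p\}$ and write $\ind[\cdot]$ for the indicator of a statement. A \emph{branching with root set $R$} is an acyclic arc set in which the vertices of $R$ have indegree $0$ and all others have indegree $1$.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
Let $D=(V,A)$ be a digraph and let $R_1,\dots,R_k\subseteq V$ be nonempty. There are $k$ arc-disjoint branchings with root sets $R_1,\dots,R_k$ if and only if $\delta^-_A(X)\ge|\{i\in[k]: R_i\cap X=\emptyset\}|$ for every nonempty $X\subseteq V$.
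\end{theorem}

Delete the loops and the arcs with head $r$, which belong to no $r$-arborescence. Then Theorem~\ref{thm:edmonds} gives $\F_{k,r}=\F(h)$ for $U=V\setminus\{r\}$ and $h\equiv k$. So Theorem~\ref{thm:general} implies Theorem~\ref{thm:main}.

Until the end of Section~\ref{sec:rank}, we work in the setting of Theorem~\ref{thm:general} and call the members of $\F(h)$ \emph{feasible}. For $F\subseteq A$ and a cut $X$, let $F[X]$ be the set of arcs of $F$ contained in $X$, and define the \emph{slack}
\[
\sigma_F(X)=\sum_{v\in X\cap U}h(v)-h(X)-|F[X]| .
\]
Suppose that $\delta^-_F(v)=h(v)$ for all $v\in U$. Then $\sigma_F(X)=\delta^-_F(X)-h(X)$, so $F$ is feasible if and only if $\sigma_F$ is nonnegative. For a feasible set $S$, a cut $X$ is \emph{$S$-tight} if $\sigma_S(X)=0$.

\begin{lemma}\label{lem:sub}
Let $F\subseteq A$, and let $X$ and $Y$ be cuts that meet. Let $d$ be the number of arcs of $F$ contained in $X\cup Y$ but in neither $X$ nor $Y$. Then
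\[
\sigma_F(X)+\sigma_F(Y)\ge\sigma_F(X\cap Y)+\sigma_F(X\cup Y)+d .
\]
\end{lemma}

\begin{proof}
The sum in the definition of $\sigma_F$ is modular. Combine this with (H1) and the identity $|F[X]|+|F[Y]|=|F[X\cap Y]|+|F[X\cup Y]|-d$.
\end{proof}

The next lemma is the counterpart of Lemmas~2.2 and~3.3 of~\cite{KMS}.

\begin{lemma}\label{lem:tight}
Let $S$ be feasible.
\begin{enumerate}[label=(\roman*)]
\item If two $S$-tight cuts meet, then their intersection and union are $S$-tight, and every arc of $S$ contained in the union is contained in one of the two cuts.
\item Let $e\in S$ and $f\in A\setminus S$ have the same head. Then $S-e+f$ is feasible if and only if every $S$-tight cut containing $f$ contains $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:sub} and $\sigma_S\ge0$. For (ii), the exchange preserves all indegrees, and $\sigma_{S-e+f}(X)=\sigma_S(X)+\ind[X\text{ contains }e]-\ind[X\text{ contains }f]$.
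\end{proof}

By (i), if some $S$-tight cut contains $f$, then there is a unique minimal one, and it is a subset of all the others.

The cuts that include a given cut form a lattice on which $\sigma_F$ and $\delta^-_F-h$ are submodular. Their smallest and largest minimizers on this lattice can therefore be computed in polynomial time~\cite{IFF,Schrijver}. These are the only nontrivial computations in our algorithms. For a digraph with $h\equiv k$, minimum cut computations suffice.

\section{Proof of the Bound $\varphi_k(p)$}\label{sec:upper}

We say that $R$ lies \emph{strictly between} $S$ and $T$ if $S\cap T\subseteq R\subseteq S\cup T$ and $R\notin\{S,T\}$. If the three sets are feasible, then they have the same size, so $|S\setminus R|$ and $|R\setminus T|$ are positive and add up to $|S\setminus T|$. The bound will follow by induction from the next statement.

\begin{proposition}\label{prop:split}
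Let $S$ and $T$ be feasible with $p=|S\setminus T|\ge1$. One of the following holds, and the objects in question can be found in polynomial time.
\begin{enumerate}[label=(\alph*)]
\item There are $e\in S\setminus T$ and $f\in T\setminus S$ such that $S-e+f$ is feasible.
\item Some feasible set lies strictly between $S$ and $T$.
\item We have $p\le k$, and there are $g\in S\cap T$ and $f\in T\setminus S$ such that $S'=S-g+f$ is feasible and some feasible set lies strictly between $S'$ and $T$.
\end{enumerate}
\end{proposition}

In Sections~\ref{sec:aux}--\ref{sec:ham}, we assume that (a) fails and establish (b) or (c).

\subsection{Minimal Tight Cuts and the Auxiliary Digraph}\label{sec:aux}

Since $S$ and $T$ have the same indegrees, we can write $S\setminus T=\{e_1,\dots,e_p\}$ and $T\setminus S=\{f_1,\dots,f_p\}$ so that $e_i$ and $f_i$ have the same head $v_i$. As $S-e_i+f_i$ is not feasible, Lemma~\ref{lem:tight}(ii) shows that some $S$-tight cut contains $f_i$. Let $X_i$ be the minimal one. Following~\cite{KMS}, let $H$ be the digraph on $[p]$ that has an arc $(i,j)$ whenever $X_i$ contains $e_j$.

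\begin{lemma}\label{lem:H}
Every vertex of $H$ has an outgoing arc, and $v_i\ne v_j$ for every arc $(i,j)$ of $H$.
\end{lemma}

\begin{proof}
Since $\sigma_T(X_i)\ge0=\sigma_S(X_i)$, we have $|S[X_i]|\ge|T[X_i]|$. As $X_i$ contains $f_i$, it must also contain some $e_j$. If $X_i$ contained an arc $e_j$ with $v_j=v_i$, then $S-e_j+f_i$ would be feasible by Lemma~\ref{lem:tight}(ii), and (a) would hold.
\end{proof}

Thus $H$ has a dicycle and no self-loop. Renumber so that $1,2,\dots,q$ is a shortest dicycle, where $q\ge2$, and read the indices in $[q]$ modulo $q$. A shortest dicycle has no chord. Hence, for $i,j\in[q]$,
\begin{equation}\label{eq:chord}
X_i\text{ contains }e_j\quad\Longleftrightarrow\quad j=i+1 .
\end{equation}
In particular, $v_{i+1}\in X_i\cap X_{i+1}$, so consecutive cuts on the dicycle meet. Put $B=S\setminus\{e_1,\dots,e_q\}$. For every cut $X$,
\begin{equation}\label{eq:B}
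\sigma_B(X)=\sigma_S(X)+|\{j\in[q]:X\text{ contains }e_j\}| .
\end{equation}
Consequently $\sigma_B\ge0$, and $\sigma_B(X_i)=1$ for $i\in[q]$.

\subsection{Exchanging along a Shortest Dicycle}

For a cut $X$, let $I(X)$ be the set of indices $i\in[q]$ such that $X$ contains at least one of $f_i$ and $e_{i+1}$. The following estimate will be used for both (b) and (c).

\begin{lemma}\label{lem:count}
Every cut $X$ satisfies $\sigma_B(X)\ge|I(X)|$. The inequality is strict if, for some $j\in[q]$, the cut $X$ contains both $f_j$ and $e_{j+1}$ and $X_j\not\subseteq X$.
\end{lemma}

\begin{proof}
Let $i\in I(X)$ and let $X'\supseteq X$ be a cut. Then $X'\cap X_i$ contains $f_i$ or $e_{i+1}$, so $X'$ and $X_i$ meet. We claim that $\sigma_B(X'\cap X_i)\ge1$. If $X'\cap X_i$ contains $e_{i+1}$, this follows from~\eqref{eq:B}. Otherwise, $X'\cap X_i$ is a proper subset of $X_i$ containing $f_i$. It is then not $S$-tight, and~\eqref{eq:B} applies again. Since $\sigma_B(X_i)=1$, Lemma~\ref{lem:sub} yields
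\[
\sigma_B(X'\cup X_i)\le\sigma_B(X').
\]
Add the cuts $X_i$ with $i\in I(X)$ to $X$ one at a time, and let $Z$ be the result. The value of $\sigma_B$ never increases, and $Z$ contains $e_{i+1}$ for every $i\in I(X)$. Hence $\sigma_B(X)\ge\sigma_B(Z)\ge|I(X)|$ by~\eqref{eq:B}.

Now let $j$ be as in the second statement. The cut $X\cap X_j$ is a proper subset of $X_j$ containing $f_j$, so it is not $S$-tight. It also contains $e_{j+1}$, so $\sigma_B(X\cap X_j)\ge2$ by~\eqref{eq:B}. Therefore $\sigma_B(X\cup X_j)\le\sigma_B(X)-1$. Adding $X_j$ first in the process above gives the strict inequality.
\end{proof}

The first consequence is a version of the standard exchange lemma of matroid intersection (cf.~\cite[Theorem~39.13]{Book}).

\begin{lemma}\label{lem:cycle}
The set $R=B\cup\{f_1,\dots,f_q\}$ is feasible.
\end{lemma}

\begin{proof}
It has the same indegrees as $S$, and $\sigma_R(X)\ge\sigma_B(X)-|I(X)|\ge0$ for every cut $X$.
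\end{proof}

If $q<p$, this set lies strictly between $S$ and $T$, and (b) holds.

\subsection{Splitting a Hamiltonian Dicycle}\label{sec:ham}

Suppose now that $q=p$, so that $B=S\cap T$. For $i\in[p]$, define
\[
Y_i=\bigcup_{j\ne i}X_j,\qquad W_i=X_i\cap Y_i,\qquad W=W_1\cup\dots\cup W_p .
\]
Note that $v_i,v_{i+1}\in W_i$.

\begin{lemma}\label{lem:core}
The cuts $W_1,\dots,W_p$ and $W$ are $S$-tight, and each of them is entered by every arc $e_j$ whose head it includes. Moreover, $p\le k$.
\end{lemma}

\begin{proof}
Since $\sigma_B\ge0$, Lemma~\ref{lem:sub} gives $\sigma_B(X\cup Y)\le\sigma_B(X)+\sigma_B(Y)$ for cuts $X$ and $Y$ that meet. Applying this along $X_{i+1},X_{i+2},\dots,X_{i-1}$, we get $\sigma_B(Y_i)\le p-1$. The cut $X_i\cup Y_i$ contains all of $e_1,\dots,e_p$, so $\sigma_B(X_i\cup Y_i)\ge p$. Lemma~\ref{lem:sub} now shows that
\[
\sigma_B(W_i)\le1+(p-1)-p=0 .
\]
As $W_i$ and $W_{i+1}$ meet, we also get $\sigma_B(W)\le0$. By~\eqref{eq:B}, all these cuts are $S$-tight and contain no $e_j$. This proves the first statement.

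Since $W$ includes $v_1,\dots,v_p$, all of $e_1,\dots,e_p$ enter $W$. Hence $p\le\delta^-_S(W)=h(W)\le h(v_1)\le k$ by (H2).
\end{proof}

The arc in the next lemma is chosen as in~\cite[Lemma~3.12]{KMS}.

\begin{lemma}\label{lem:g}
There are an arc $g\in S\cap T$ with head $v_1$ and an index $j\in\{2,\dots,p\}$ such that both $X_1$ and $X_j$ contain $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core} and (H2), we have $\delta^-_S(W_1)=h(W_1)\le h(v_1)=\delta^-_S(v_1)$. The arc $e_2$ enters $W_1$, and its head differs from $v_1$ by Lemma~\ref{lem:H}. So some arc $g\in S$ with head $v_1$ does not enter $W_1$, which means that $W_1$ contains $g$. As $W_1$ contains none of $e_1,\dots,e_p$, we have $g\in S\cap T$.

The arc $g$ is contained in $X_1$ and in $Y_1=X_2\cup\dots\cup X_p$. By repeated use of Lemma~\ref{lem:tight}(i), each union $X_2\cup\dots\cup X_l$ is $S$-tight, and every arc of $S$ contained in it is contained in one of $X_2,\dots,X_l$. The case $l=p$ gives $j$.
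\end{proof}

Put $S'=S-g+f_1$. This set is feasible by Lemma~\ref{lem:tight}(ii), because $X_1$ contains $g$. We now show that the whole block of indices $2,\dots,j$ can be exchanged in $S'$ at once.

\begin{lemma}\label{lem:split}
The set $R=(S'\setminus\{e_2,\dots,e_j\})\cup\{f_2,\dots,f_j\}$ is feasible and lies strictly between $S'$ and $T$.
\end{lemma}

\begin{proof}
The indegrees of $R$ equal those of $S$. With $e_{p+1}=e_1$, we have
\[
R=(B-g)\cup\{f_1,\dots,f_j\}\cup\{e_{j+1},\dots,e_{p+1}\}.
\]
Thus $R$ includes both $f_j$ and $e_{j+1}$, and exactly one of $f_i$ and $e_{i+1}$ for each $i\ne j$. For every cut $X$, it follows that
\[
\sigma_R(X)\ \ge\ \sigma_B(X)-|I(X)|+\ind[X\text{ contains }g]-\ind[X\text{ contains }f_j\text{ and }e_{j+1}] .
\]
If the last indicator is $0$, then $\sigma_R(X)\ge0$ by Lemma~\ref{lem:count}. Suppose that it is $1$. If $X_j\subseteq X$, then $X$ contains $g$, and the two indicators cancel. Otherwise, $\sigma_B(X)\ge|I(X)|+1$ by Lemma~\ref{lem:count}. In each case $\sigma_R(X)\ge0$, so $R$ is feasible.

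Finally, $R$ arises from $S'$ by replacing $j-1$ of the $p$ arcs of $S'\setminus T$ with arcs of $T\setminus S'$, and $1\le j-1\le p-1$.
\end{proof}

Lemmas~\ref{lem:core}--\ref{lem:split} establish (c). Condition (a) can be tested with Lemma~\ref{lem:tight}(ii), and all the other objects are obtained directly from $X_1,\dots,X_p$. This proves Proposition~\ref{prop:split}.

\subsection{Completing the Induction}

We have $\varphi_k(0)=0$ and $\varphi_k(1)=1$. Since $\lceil a/k\rceil+\lceil b/k\rceil\ge\lceil(a+b)/k\rceil$, we also have
\begin{equation}\label{eq:super}
\varphi_k(a)+\varphi_k(b)\le\varphi_k(a+b).
\end{equation}
We construct a sequence of length at most $\varphi_k(p)$ by induction on $p$. The case $p=0$ is trivial. For $p\ge1$, apply Proposition~\ref{prop:split}.

In case (a), perform the exchange and continue by induction. The length is at most $1+\varphi_k(p-1)\le\varphi_k(p)$.

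In case (b), let $R$ be the intermediate set and let $a=|S\setminus R|$. Go from $S$ to $R$ and from $R$ to $T$ by induction. The length is at most $\varphi_k(a)+\varphi_k(p-a)\le\varphi_k(p)$.

In case (c), move to $S'$, which satisfies $|S'\setminus T|=p$. Let $R$ be the intermediate set and let $a=|S'\setminus R|$. Go from $S'$ to $R$ and from $R$ to $T$ by induction. Since $1\le a<p\le k$, the length is at most
\[
1+(2a-1)+(2(p-a)-1)=2p-1=\varphi_k(p).
\]

All sets that occur are subsets of $S\cup T$. For $p\ge1$, the same induction shows that Proposition~\ref{prop:split} is applied at most $2p-1$ times, so the running time is polynomial.

\section{Proof of the Bound $|S|$}\label{sec:rank}

For the second bound, we order the arcs of $T$ so that each one can be inserted without removing an earlier one. For $F\subseteq A$, put $\mu_F(X)=h(X)-\delta^-_F(X)$. Since $\delta^-_F$ is submodular, $\mu_F$ is supermodular on pairs of cuts that meet. Call $F$ a \emph{flame} if $\mu_F(X)\le\mu_F(v)$ for every cut $X$ and every $v\in X\cap U$. For a digraph with $U=V\setminus\{r\}$ and $h\equiv k$, this is the usual notion~\cite{Lovasz,Joo}. The empty set is a flame by (H2).

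\begin{lemma}\label{lem:flame}
Let $T$ be feasible and let $F\subsetneq T$ be a flame. There is an arc $f\in T\setminus F$ such that $F+f$ is a flame and $\mu_F(Y)<\mu_F(\head(f))$ for every cut $Y$ containing $f$.
\end{lemma}

\begin{proof}
Let $d=\max_{v\in U}\mu_F(v)$. Since $\mu_F(v)=\delta^-_{T\setminus F}(v)$, we have $d\ge1$. As $F$ is a flame, $d$ is the maximum of $\mu_F$ over all cuts. Take an inclusionwise maximal cut $X$ with $\mu_F(X)=d$. Since $\delta^-_T(X)\ge h(X)>\delta^-_F(X)$, some $f\in T\setminus F$ enters $X$. Its head $v$ lies in $X$, so $\mu_F(v)=d$.

Suppose that a cut $Y$ contains $f$ and $\mu_F(Y)=d$. Then $X$ and $Y$ meet, and $\mu_F(X\cup Y)\ge2d-\mu_F(X\cap Y)\ge d$. This contradicts the maximality of $X$, because $X\cup Y$ contains $f$ and $X$ does not. Hence $\mu_F(Y)\le d-1$ for every cut $Y$ containing $f$.

A cut that includes $v$ either contains $f$ or is entered by $f$. In both cases its value under $\mu_{F+f}$ is at most $d-1=\mu_{F+f}(v)$. For the other terminals $u$, we have $\mu_{F+f}(u)=\mu_F(u)$, while $\mu_{F+f}\le\mu_F$ on all cuts. So $F+f$ is a flame.
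\end{proof}

\begin{lemma}\label{lem:insert}
Let $F$ and $f$ be as in Lemma~\ref{lem:flame}, and let $R$ be feasible with $F\subseteq R$ and $f\notin R$. Then $R-e+f$ is feasible for some $e\in R\setminus F$.
\end{lemma}

\begin{proof}
Let $v=\head(f)$. Exactly $\mu_F(v)\ge1$ arcs of $R\setminus F$ have head $v$. If no $R$-tight cut contains $f$, any of them will do by Lemma~\ref{lem:tight}(ii). Otherwise, let $Y$ be the minimal $R$-tight cut containing $f$. Then
\[
\delta^-_{R\setminus F}(Y)=h(Y)-\delta^-_F(Y)=\mu_F(Y)<\mu_F(v).
\]
So one of these arcs is contained in $Y$, and Lemma~\ref{lem:tight}(ii) applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Start with $F=\emptyset$ and $R=S$. While $F\ne T$, choose $f$ by Lemma~\ref{lem:flame}, insert it into $R$ by Lemma~\ref{lem:insert} if it is not already there, and add it to $F$. Throughout, $R$ is feasible and $F\subseteq R\subseteq S\cup T$. After $|T|=|S|$ rounds, each with at most one exchange, we have $R=T$. The cut $X$ in Lemma~\ref{lem:flame} can be taken as the largest maximizer of $\mu_F$ among the cuts that include a fixed terminal of value $d$. Hence every round takes polynomial time. The shorter of this sequence and the one from Section~\ref{sec:upper} has the required length.
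\end{proof}

\section{Extensions to Other Packings}\label{sec:ext}

We first recall two notions. An \emph{$r$-hyperarborescence} is a set of arcs of a directed hypergraph that becomes an $r$-arborescence when one suitable tail of each arc is kept.

Next, let $M$ be a matroid on $E$ with rank function $\rho$, and let each element of $E$ be placed at a vertex of a digraph. Write $E_X$ for the set of elements placed in $X$, and assume that each $E_v$ is independent. An \emph{$M$-based packing} has one arborescence for each element of $E$, rooted where that element is placed and not necessarily spanning. The arborescences must be arc-disjoint, and for every vertex, the elements whose arborescences cover it must form a basis of $M$.

\begin{corollary}\label{cor:ext}
In each of the following families, any two members $S$ and $T$ are joined by a reconfiguration sequence of length at most $\min\{\varphi_k(|S\setminus T|),|S|\}$, which can be found in polynomial time:
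\begin{enumerate}[label=(\roman*)]
\item the unions of $k$ arc-disjoint branchings with prescribed root sets $R_1,\dots,R_k$;
\item the arc sets of $M$-based packings, for a matroid $M$ of rank $k$ given by an oracle;
\item the unions of $k$ arc-disjoint $r$-hyperarborescences;
\item the arc sets of size $k(|V|-1)$ in a digraph that contain $k$ internally disjoint dipaths from $r$ to each other vertex.
\end{enumerate}
\end{corollary}

\begin{proof}
We express each family as $\F(h)$ and apply Theorem~\ref{thm:general}.

For (i) and (ii), let every vertex be a terminal and add an isolated root. Take
\[
h(X)=|\{i:R_i\cap X=\emptyset\}|\qquad\text{and}\qquad h(X)=k-\rho(E_X),
\]
respectively. For (iii), delete the arcs with head $r$, and take $U=V\setminus\{r\}$ and $h\equiv k$. All three functions are supermodular, nonincreasing, and at most $k$. In each case, $(V,S)$ contains a packing of the stated kind if and only if $\delta^-_S(X)\ge h(X)$ for every cut $X$. This is Theorem~\ref{thm:edmonds} for (i), the theorem of~\cite{DNS} for (ii), and the theorem of~\cite{FKK} for (iii). A packing has exactly $h(v)$ arcs with head $v$. So it uses all of $S$ precisely when $\delta^-_S(v)=h(v)$ for all $v\in U$.

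For (iv), every member has indegree $k$ at each vertex of $U=V\setminus\{r\}$ and indegree $0$ at $r$. Delete the arcs with head $r$. Add a nonterminal copy $v'$ of each $v\in U$, put $r'=r$, and replace each arc $(u,v)$ by $(u',v)$. Let
\[
h(X)=k-|\{v\in U: v\notin X,\ v'\in X\}| .
\]
The subtracted term is the indegree function of the auxiliary arcs $(v,v')$. Hence $h$ is supermodular, and $h(X)\le k=h(v)$ for all $v\in U$. The inequalities $\delta^-_S\ge h$ say that $S$ and the auxiliary arcs together enter every cut at least $k$ times. By Menger's theorem, this is equivalent to the path condition in (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
We use~\cite[Lemma~5.1]{KMS}: if $S,T\in\F_k$ have different indegrees at some vertex, then $S-e+f\in\F_k$ for some $e\in S\setminus T$ and $f\in T\setminus S$. Such a pair can be found by trying all pairs, since membership in $\F_k$ can be tested by minimum cut computations.

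Let $p=|S\setminus T|$. After some number $m\le p$ of these exchanges, we reach a set $S'\in\F_k$ that has the same indegrees as $T$ and satisfies $|S'\setminus T|=p-m$. In any decomposition of $S'$ or $T$, a vertex $v$ is the root of exactly $k-\delta^-_T(v)$ arborescences. So Corollary~\ref{cor:ext}(i) applies to $S'$ and $T$ with singleton root sets. The total length is at most $m+\varphi_k(p-m)$, which is at most $\varphi_k(p)$ by~\eqref{eq:super}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We begin with a construction that is also used in Section~\ref{sec:hard}. Let $k\ge2$ and $q\in[k]$. Let $P$ be a finite set with distinct \emph{start vertices} $s_1,\dots,s_q\in P$, and let $r$ and $z$ be two further vertices. A \emph{state} is a map $\pi\colon P\to P\cup\{r\}$ without fixed points, and $\pi(x)$ is the \emph{pointer} of $x$. The \emph{walk} from $s_i$ is the sequence $s_i,\pi(s_i),\pi(\pi(s_i)),\dots$, which stops if it reaches $r$. A state is \emph{valid} if all $q$ walks reach $r$ and no two of them share a vertex of $P$.

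Let $A(\pi)$ be the arc set on $P\cup\{r,z\}$ consisting of
\begin{itemize}
\item the arc $(\pi(x),x)$ and $k-1$ parallel arcs $(z,x)$, for each $x\in P$, and
\item the arcs $(s_1,z),\dots,(s_q,z)$ and $k-q$ parallel arcs $(r,z)$.
\end{itemize}
For different states, we regard all arcs as the same except those arising from different pointers.

\begin{lemma}\label{lem:walk}
We have $A(\pi)\in\F_{k,r}$ if and only if $\pi$ is valid.
\end{lemma}

\begin{proof}
All vertices other than $r$ have indegree $k$. A subset of $P$ with at least two vertices is entered by at least $2(k-1)\ge k$ arcs from $z$. So only the cuts that include $z$ can violate the condition of Theorem~\ref{thm:edmonds}. By Menger's theorem, $A(\pi)\in\F_{k,r}$ if and only if there are $k$ arc-disjoint dipaths from $r$ to $z$.

Such dipaths use all the arcs entering $z$ and none of the arcs leaving $z$. Each $x\in P$ has only one entering arc that does not come from $z$. Hence the dipath ending with $(s_i,z)$ must follow the walk from $s_i$ in reverse, and two of these dipaths are arc-disjoint exactly when they share no vertex of $P$.
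\end{proof}

For $2\le q\le k$, we define a digraph $D_q$. Let $P=\{v_1,\dots,v_q,w_1,\dots,w_q\}$, with indices modulo $q$, and let $v_1,\dots,v_q$ be the start vertices. Define two states by
\[
\pi(v_i)=w_{i-1},\qquad\pi'(v_i)=w_i,\qquad\pi(w_i)=\pi'(w_i)=r .
\]
Both are valid, so $S_q=A(\pi)$ and $T_q=A(\pi')$ belong to $\F_{k,r}$. The arc set of $D_q$ is $S_q\cup T_q$. The arcs of $S_q\setminus T_q$ are $e_i=(w_{i-1},v_i)$, and those of $T_q\setminus S_q$ are $f_i=(w_i,v_i)$, for $i\in[q]$.

\begin{lemma}\label{lem:gadget}
Every reconfiguration sequence from $S_q$ to $T_q$ in $D_q$ has length at least $2q-1$.
\end{lemma}

\begin{proof}
We first show that, for $i\ne j$, every member of $\F_{k,r}$ includes $e_i$ or $f_j$. Using cyclic intervals, let
\[
X=\{z\}\cup\{v_i,v_{i+1},\dots,v_j\}\cup\{w_i,w_{i+1},\dots,w_{j-1}\},
\]
and let $t\le q-1$ be the size of the last set. In $D_q$, the arcs entering $X$ are $k-(t+1)$ arcs with head $z$, the $t$ arcs from $r$ to $w_i,\dots,w_{j-1}$, and the two arcs $e_i$ and $f_j$. Without $e_i$ and $f_j$, only $k-1$ arcs enter $X$. This proves the claim.

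In each exchange, the removed arc and the added arc have the same head. Every $v_i$ is the head of at least one exchange. If there are fewer than $2q-1$ exchanges, then two vertices $v_i$ and $v_j$ are each the head of exactly one. These exchanges replace $e_i$ by $f_i$ and $e_j$ by $f_j$, say in this order. Immediately after the first of them, both $e_i$ and $f_j$ are absent, which contradicts the claim.
\end{proof}

For any $k\ge1$, let $D_1$ consist of $k+1$ parallel arcs from $r$ to one other vertex, and let $S_1$ and $T_1$ be two different $k$-subsets of its arcs. The conclusion of Lemma~\ref{lem:gadget} holds for $q=1$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $p=q_1+\dots+q_m$ with $m=\lceil p/k\rceil$ and $q_1,\dots,q_m\in[k]$. Take disjoint copies of $D_{q_1},\dots,D_{q_m}$ and identify their roots. Let $S$ and $T$ be the unions of the sets $S_{q_i}$ and $T_{q_i}$, respectively. No arc enters $r$, so $\F_k=\F_{k,r}$.

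An arc set belongs to $\F_{k,r}$ if and only if its part in each copy does, and every exchange takes place within one copy. By Lemma~\ref{lem:gadget}, at least $\sum_{i=1}^m(2q_i-1)=2p-m=\varphi_k(p)$ exchanges are needed.
\end{proof}

\section{Hardness of Finding a Shortest Sequence}\label{sec:hard}

We prove Theorem~\ref{thm:hard}. The problem is in NP because the sequence itself is a certificate. For hardness, we reduce from \textsc{3-SAT}. Consider a formula with variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$, each having three distinct literals. Number the literals by $\lambda_{2i-1}=x_i$ and $\lambda_{2i}=\neg x_i$.

\subsection{Construction}

We use Lemma~\ref{lem:walk} with $q=2$. For each occurrence of a literal $\lambda_t$ in a clause $C_j$, the set $P$ has a vertex $y_{t,j}$. The three such vertices of $C_j$ are also denoted by $y_j^1,y_j^2,y_j^3$. Let $Q_t$ be the list of the vertices $y_{t,j}$ in \emph{decreasing} order of $j$, followed by a vertex $a_{t+1}$.

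The table below lists all vertices of $P$ and gives each an old and a new pointer. The indices range over $t\in[2n]$, $i\in[n]$, and $j\in[m]$, and we set $b_{n+1}=c_1$ and $o_0=a_{2n+1}$.
\[
\begin{array}{c|c|c}
\text{vertex}&\text{old pointer}&\text{new pointer}\\\hline
s&a_1&o_m\\
a_t&\text{first vertex of }Q_t&u_t\\
y_{t,j}&\text{next vertex of }Q_t&c_{j+1}\\
b_i&u_{2i-1}&u_{2i}\\
u_{2i-1}&b_{i+1}&a_{2i}\\
u_{2i}&a_{2i+1}&b_{i+1}\\
c_j&o_j&d_j\\
d_j&y_j^1&d_j'\\
d_j'&y_j^2&y_j^3\\
o_j&c_{j+1}&o_{j-1}\\
a_{2n+1},\ c_{m+1}&r&r
\end{array}
\]
The \emph{first walk} starts at $s$ and the \emph{second walk} starts at $b_1$. With the old pointers, they are
\[
s,a_1,Q_1,\dots,Q_{2n},r\qquad\text{and}\qquad b_1,u_1,b_2,u_3,\dots,c_1,o_1,c_2,o_2,\dots,c_{m+1},r .
\]
With the new pointers, they are
\[
s,o_m,\dots,o_1,a_{2n+1},r\qquad\text{and}\qquad b_1,u_2,b_2,u_4,\dots,c_1,d_1,d_1',y_1^3,c_2,\dots,c_{m+1},r .
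\]
Both states are valid. Let $S,T\in\F_{k,r}$ be the corresponding arc sets, and let the digraph have arc set $S\cup T$.

To \emph{switch} a vertex is to replace its old pointer by its new one. In a sequence of length $|S\setminus T|$, every step replaces an arc of $S\setminus T$ by the arc of $T\setminus S$ with the same head, and so it switches one vertex. By Lemma~\ref{lem:walk}, such a sequence exists if and only if the vertices of $P\setminus\{a_{2n+1},c_{m+1}\}$ can be switched one at a time so that every state is valid. We call such an order a \emph{schedule}. It remains to show that a schedule exists if and only if the formula is satisfiable.

\subsection{From an Assignment to a Schedule}

Call a vertex \emph{idle} if it lies on neither walk. Switching an idle vertex preserves validity. Given a satisfying assignment, proceed as follows.
\begin{enumerate}
\item For each true variable $x_i$, switch $u_{2i}$, $b_i$, $u_{2i-1}$, and $a_{2i-1}$ in this order. The two $u$-vertices are idle when they are switched. The second walk moves to $u_{2i}$, and then the first walk moves to the vacated $u_{2i-1}$. For each false variable $x_i$, switch $a_{2i}$, which sends the first walk through the idle vertex $u_{2i}$ to $a_{2i+1}$.
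\item All vertices $y_{t,j}$ with $\lambda_t$ true are now idle. Switch them.
\item For each $j$, switch the idle vertices $d_j$ and $d_j'$ as needed so that the pointers lead from $d_j$ to a true literal of $C_j$. Switch $c_j$, which sends the second walk through that literal to $c_{j+1}$. Then switch the idle vertex $o_j$.
\item Switch $s$. The first walk becomes $s,o_m,\dots,o_1,a_{2n+1},r$.
\item Switch the remaining vertices $a_t$ and $y_{t,j}$, all of which are idle. For each false variable $x_i$, switch the idle vertex $u_{2i}$, then $b_i$, and then the idle vertex $u_{2i-1}$. Finally, switch the remaining vertices $d_j$ and $d_j'$. This is safe because all three literal vertices of $C_j$ point to $c_{j+1}$ and avoid the first walk.
\end{enumerate}
Every state along the way is valid, so this is a schedule.

\subsection{From a Schedule to an Assignment}

Call a valid state \emph{regular} if $s$ is unswitched and the following two conditions hold.
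\begin{itemize}
\item The first walk visits $s,a_1,\dots,a_{2n+1}$ in this order. From $a_t$ to $a_{t+1}$, it either traverses all of $Q_t$ or passes through $u_t$ alone.
\item The second walk visits $b_1,\dots,b_n,c_1,\dots,c_{m+1}$ in this order. From $b_i$ to $b_{i+1}$, it passes through exactly one vertex, which is $u_{2i-1}$ or $u_{2i}$. From $c_j$ to $c_{j+1}$, it passes either through $o_j$ alone, or through $d_j$, possibly $d_j'$, and one vertex $y_{t,j}$.
\end{itemize}

\begin{lemma}\label{lem:regular}
In a schedule, every state before the switch of $s$ is regular.
\end{lemma}

\begin{proof}
The initial state is regular. Suppose that a vertex $w\ne s$ is switched in a regular state and that the new state is valid. If $w$ is idle, neither walk changes. Otherwise, $w$ lies on exactly one walk. The other walk is unchanged, and so is the part of the walk of $w$ up to $w$. By validity, the rerouted walk can neither hit the other walk nor return to that initial part. We distinguish five cases.

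\emph{Case 1: $w=a_t$ or $w=b_i$.} The walk now goes to a $u$-vertex. The two possible pointers of $u_t$ are $a_{t+1}$, on the first walk, and $b_{\lceil t/2\rceil+1}$, on the second. Since the other walk must be avoided, the rerouted walk proceeds to $a_{t+1}$ if $w=a_t$, and to $b_{i+1}$ if $w=b_i$. It then continues as before, and the state is regular.

\emph{Case 2: $w=u_t$.} By regularity, the old pointer of $w$ lies on the walk of $w$. So the new pointer lies on the other walk, which is impossible.

\emph{Case 3: $w=y_{t,j}$.} In a regular state, the $y$-vertices on the second walk are already switched. Hence $w$ lies on the first walk. Its new pointer $c_{j+1}$ lies on the second walk, which is impossible.

\emph{Case 4: $w=o_j$.} The second walk now runs through $o_{j-1},o_{j-2},\dots$. Either it reaches $o_0=a_{2n+1}$, which is on the first walk, or it leaves an unswitched $o_l$ with $l<j$ for $c_{l+1}$, which it has already visited. Both are impossible.

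\emph{Case 5: $w\in\{c_j,d_j,d_j'\}$.} The second walk now goes from $c_j$ through $d_j$ and possibly $d_j'$ to some $y_{t,j}$. If this vertex is switched, the walk proceeds to $c_{j+1}$, and the state is regular. Otherwise, the walk runs along $Q_t$. Either it reaches $a_{t+1}$, which is on the first walk, or it leaves a switched $y_{t,l}$ for $c_{l+1}$. In the latter case $l<j$ by the order of $Q_t$, so $c_{l+1}$ has already been visited. Both are impossible.
\end{proof}

Suppose that a schedule exists, and consider the regular state just before $s$ is switched. Declare $\lambda_t$ true if the second walk avoids $u_t$. This walk visits exactly one of $u_{2i-1}$ and $u_{2i}$ for each $i$, so we obtain a truth assignment.

Switching $s$ leaves the second walk unchanged and sends the first walk to $o_m$. An unswitched $o_j$ would lead the first walk to $c_{j+1}$, which is on the second walk. Hence the new first walk visits all of $o_m,\dots,o_1$, and the second walk avoids them. By regularity, for each $j$ the second walk visits some $y_{t,j}$.

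Before the switch of $s$, the first walk avoids this $y_{t,j}$, and so it passes through $u_t$. Therefore the second walk avoids $u_t$, and $\lambda_t$ is a true literal of $C_j$. The formula is satisfiable, and the proof of Theorem~\ref{thm:hard} is complete.

No arc of the constructed digraph enters $r$, so the theorem also holds for $\F_k$.

\section{Concluding Remarks}\label{sec:concl}

The largest exchange distance between two unions of $k$ arborescences that differ in $p$ arcs is exactly $2p-\lceil p/k\rceil$. Computing the distance of a given pair is easy for $k=1$ and NP-hard for each $k\ge2$. We do not know whether the approximation ratio $2-1/k$ can be improved. By Theorem~\ref{thm:lower}, an improvement would need a better lower bound on the distance than $|S\setminus T|$.

Two other questions remain. Our proof of the bound $k(|V|-1)$ keeps the roots fixed, and it is natural to ask whether this bound holds in $\F_k$. We have also not treated packings in mixed graphs, where the indegrees are no longer determined by the chosen edges.

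\end{document}
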